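# Orbifold Floer spectral invariants and the failure of Weyl laws above dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mak, Seyfaddini and Smith proposed to obtain Weyl laws in higher dimensions, and hence the smooth closing lemma, from bulk-deformed spectral invariants of symmetric product orbifolds. They left open the existence of the idempotents and Lagrangian links which this requires. We show that these do not exist on any closed rational symplectic manifold of dimension at least four. The main result is an energy–capacity inequality on $\mathrm{Sym}^k(M)$ which holds at a scale independent of $k$ and of the bulk. It implies that no sequence of these invariants satisfies the Weyl law, and that the components of Floer-theoretically essential links have diameter bounded away from zero. We also show that the valuations of rank one idempotents tend to $-\infty$ at least linearly in $k$.

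## 1. Introduction

### 1.1. Overview

On a closed surface there are sequences of spectral invariants $c_k$ which recover the average of a Hamiltonian:
$$\lim_{k\to\infty}\frac1k\,c_k(H)=\frac1{\mathrm{Vol}(M)}\int_0^1\!\!\int_M H_t\,\omega^n\,dt. \tag{1}$$
Such *Weyl laws* underlie the smooth closing lemma for area-preserving maps [EH, CPZ] and the non-simplicity of groups of area-preserving homeomorphisms [CGHMSS].

In [MSS1, MSS2], Mak, Seyfaddini and Smith construct candidates for the $c_k$ in every dimension from the orbifolds $\mathrm{Sym}^k(M)$. They reduce (1) to the existence of certain idempotents in orbifold quantum cohomology, and reduce that to the existence of certain Lagrangian links. They find such links on $S^2$ and pose the problem of finding them in higher dimensions. Dimension four is the natural first case, since non-displaceable links with displaceable components are known there [MS, PS].

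This paper solves the problem in the negative, in dimension four and in every higher dimension. The obstruction applies to all the spectral invariants of [MSS1] on symmetric products, whether or not they come from idempotents or links.

We do not decide the smooth closing lemma itself. Our argument concerns invariants defined by counting curves, and makes no claim about abstractly defined spectral functions.

### 1.2. An energy–capacity inequality on symmetric products

Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. As in [MSS1], we assume that $[\omega]$ is rational. Put $Y=\mathrm{Sym}^k(M)=[M^k/S_k]$, and let $\Lambda$ be a Novikov field over a field $\mathbb K$ of characteristic zero. A *bulk* is a class
$$\mathfrak b=\sum_{(g)\neq(\mathrm{id})}\mathfrak v_g\,1_g,\qquad \mathrm{val}(\mathfrak v_g)>0,$$
where $1_g$ is the fundamental class of the twisted sector of $g\in S_k$. We allow $\mathfrak v_g=0$, with valuation $+\infty$.

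For $0\neq x\in QH_{orb}(Y,\mathfrak b)$ and a Hamiltonian $H$ on $M$, let $c_k(x,H)$ be the spectral invariant of the function $\sum_i H_t(y_i)$ on $Y$. Write $K\#H$ for the Hamiltonian generating $\varphi_K^t\varphi_H^t$, and put $B(r)=\{\pi|z|^2\le r\}\subset\mathbb C^n$.

**Theorem 1.1.** *Fix a symplectic embedding $B(R)\subset M$. There is $\hbar\in(0,R)$ with the following property. Let $0<r\le\hbar$, and let $H$ be supported in the interior of a Hamiltonian image of $B(r)$. If $n\ge2$, then for every $k$, every bulk $\mathfrak b$, every class $x\ne0$ and every Hamiltonian $K$,*
$$|c_k(x,K\#H)-c_k(x,K)|\le kr. \tag{2}$$
*If $n=1$, then (2) holds whenever the coefficient in $\mathfrak b$ of the transposition sector has valuation at least $r/2$.*

The point is that $\hbar$ does not depend on $k$ or $\mathfrak b$. For large $k$ the support of $\sum_iH(y_i)$ is typically not displaceable by any Hamiltonian diffeomorphism coming from $M$, so the usual proof by displacement is unavailable.

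**Corollary 1.2.** *Choose a bulk $\mathfrak b_k$ and a class $x_k\neq0$ for each $k$. Suppose that the invariants $c_k(x_k,\cdot)$ satisfy (1), or that the $x_k$ are idempotents and the homogenised invariants satisfy (1). Then $\dim M=2$, and the valuation of the transposition coefficient of $\mathfrak b_k$ tends to zero.*

Above dimension two, the invariants are in fact all carried by a single set of measure zero.

**Theorem 1.3.** *Let $n\ge2$, and let $Z\subset M$ be the codimension one skeleton of a sufficiently fine triangulation. There is a constant $C$ such that, for all $k$, $\mathfrak b$, $x\neq0$ and $H$,*
$$\int_0^1\min_ZH_t\,dt-C\ \le\ \frac{c_k(x,H)-c_k(x,0)}{k}\ \le\ \int_0^1\max_ZH_t\,dt+C. \tag{3}$$
*If $M$ is toric and $[\omega]=\kappa c_1$ with $\kappa>0$, then (3) also holds with $Z$ the monotone toric fibre and $C=n\kappa$.*

### 1.3. Idempotents and links

Call $a>0$ *admissible* if there are a compatible almost complex structure $J$ and a closed two-form $\rho$ representing $c_1(M)$ such that $\omega-a\rho$ is non-negative on $J$-complex lines. All small $a$ are admissible. If $[\omega]=\kappa c_1$ with $\kappa>0$, then $\kappa$ is admissible.

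The criterion of [MSS2, §2.3] asks for rank one idempotents $e_k$ with $\mathrm{val}(e_k)/k\to0$.

**Theorem 1.4.** *Let $n\ge2$ and let $a$ be admissible. If $e\in QH_{orb}(\mathrm{Sym}^k(M),\mathfrak b)$ is a non-zero idempotent with $e*QH_{orb}=\Lambda e$, then*
$$\mathrm{val}(e)\le-ank.$$

Equality holds for $\mathbb CP^n$ with $k=1$ and $a=\kappa$.

Call a link $L=L_1\sqcup\dots\sqcup L_k$ *essential* if there are $\mathfrak b$, $x\neq0$ and a constant $C'$ such that
$$c_k(x,H)\ge\sum_i\min_{L_i}H-C'\qquad\text{for all }H\in C^\infty(M).$$
This is how Lagrangian Floer theory controls the Hamiltonian invariants. In particular, under the assumptions on open–closed maps made in [MSS2, §3], a torus link whose bulk-deformed potential has a non-degenerate critical point is essential [MSS2, §§2.4, 3.3].

**Corollary 1.5.** *Let $n\ge2$.*

1. *No component of an essential link can be moved into the interior of $B(\hbar)$ by a Hamiltonian isotopy. In particular, the diameters of the components of all essential links have a positive lower bound.*
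2. *If $M$ is monotone toric, every component of an essential link meets every Hamiltonian image of the monotone fibre.*
3. *Under the assumptions of [MSS2, §3], the Hessian determinant at a non-degenerate critical point of the potential of a $k$-component torus link has valuation at least $ank$, for every admissible $a$. Hence no sequence of links satisfies the hypotheses of [MSS2, §2.4].*

### 1.4. The method and earlier work

A curve in $\mathrm{Sym}^k(M)$ is a curve in $M$ whose domain is a $k$-fold branched cover. A simple branch point changes the expected dimension by $2-n$. For $n=1$, branch points can pay for the index lost by an orbit which winds quickly around a small ball. For $n\ge2$, only the first Chern class can pay. We show that Chern number costs a definite amount of area, and that for a small ball this exceeds the action gained by winding.

The sign of the genus term in the index formula is a well-known difficulty in higher dimensions; see for instance [Hu]. Comparing action with index, for one particle in a monotone manifold, is also an established technique [EP, GG, Is, BSV], and Lemma 3.2 below is essentially the Entov–Polterovich description of the special toric fibre. What we add is an inequality which is uniform in $k$ and $\mathfrak b$ and needs no monotonicity. The proof of Theorem 1.4 uses Abrams' quantum Euler class [Ab].

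Two special obstructions appear in [MSS2, §§2.5–2.6]. They concern idempotents for $S^2$ with zero bulk, and links of product tori in $S^2\times S^2$.

### 1.5. Structure of the paper

Section 2 states the main Floer-theoretic estimate and derives the results above. Section 3 recalls what we use from the construction in [MSS1] and proves the estimate. No Lagrangian Floer theory is used, except in quoting [MSS2] for Corollary 1.5(3).

## 2. Weyl laws, idempotents and links

### 2.1. Formal properties and the main estimate

*We fix conventions and state the estimate to be proved in Section 3.*

We use $\omega(X_H,\cdot)=-dH$. The valuation of a quantum class is the least valuation of its coefficients in a $\mathbb K$-basis of $H_{orb}(Y;\mathbb K)$. The unit $1$ has valuation zero.

By [MSS1] and [MSS2, §1.3], the invariants $c_k(x,\cdot)$ are monotone, $k$-Lipschitz in the Hofer norm, and invariant under composition with Hamiltonian diffeomorphisms. They also satisfy
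$$c_k(x,H+s(t))=c_k(x,H)+k\int_0^1s\,dt,\qquad c_k(x*x',K\#H)\le c_k(x,K)+c_k(x',H).$$

For $g\in S_k$, let $\ell(g)$ be $k$ minus the number of cycles of $g$. Thus $\ell(g)=1$ exactly for transpositions. A $d$-cycle acts on $(\mathbb C^n)^d$ with each $d$-th root of unity as an eigenvalue of multiplicity $n$, so $g$ has age $n\ell(g)/2$. For $a>0$ consider the condition
$$\frac a2\,\big(2-n\ell(g)\big)\le\mathrm{val}(\mathfrak v_g)\qquad\text{for all }g\ne\mathrm{id}. \tag{$\star_a$}$$
If $n\ge2$, the left side is non-positive, so $(\star_a)$ always holds. If $n=1$, it says that the transposition coefficient has valuation at least $a/2$. This is the only place where the dimension enters.

Put $\tau(z)=\pi|z|^2$.

**Proposition 2.1.**

1. *There is $\hbar\in(0,R)$ with the following property. Let $0<r\le\hbar$, and let $f:[0,\infty)\to[0,\infty)$ be smooth and convex, with $f=0$ on $[r,\infty)$. Extend $F=f\circ\tau$ by zero to $M$. If $\mathfrak b$ satisfies $(\star_{r/n})$, then*
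$$c_k(x,F)\le kr-\mathrm{val}(x).$$
2. *Let $M$ be toric with $[\omega]=\kappa c_1$, $\kappa>0$. Let $\mu$ be the moment map and $\mu^{-1}(I_0)$ the monotone fibre. If $Q$ is a smooth convex function and $\mathfrak b$ satisfies $(\star_\kappa)$, then*
$$c_k(x,Q\circ\mu)\le k\,Q(I_0)+n\kappa k-\mathrm{val}(x).$$

### 2.2. From small balls to Weyl laws

*We deduce Theorem 1.1, Corollary 1.2 and Theorem 1.3.*

**Proof of Theorem 1.1.** Choose $f$ as in Proposition 2.1(1), positive on $[0,r)$. A Hamiltonian $H$ supported in the interior of $B(r)$ is bounded above by a large multiple of $f\circ\tau$. Monotonicity therefore gives $c_k(1,H)\le kr$. By invariance, the same holds for $H$ supported in the interior of a Hamiltonian image of $B(r)$.

The Hamiltonian $\bar H$ generating the inverse flow is supported in the same ball, and $K=(K\#H)\#\bar H$. Subadditivity gives
$$c_k(x,K\#H)\le c_k(x,K)+kr,\qquad c_k(x,K)\le c_k(x,K\#H)+kr.\qquad\square$$

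**Proof of Corollary 1.2.** If the conclusion fails, there is $r>0$ such that (2) holds for infinitely many $k$. Take $H$ supported in the interior of $B(r)$, with average greater than $r$. Applying (1) to $H$ and to $0$ contradicts (2) with $K=0$.

For the homogenised invariants, note that $H\#\cdots\#H$ is supported in the same ball. By (2), the homogenised invariant of $H$ vanishes for infinitely many $k$, which again contradicts (1). $\square$

**Proof of Theorem 1.3.** Since $\mathrm{Ham}(M)$ acts transitively, the Hamiltonian images of the interior of $B(\hbar)$ cover $M$. Let $\varepsilon_M>0$ be a Lebesgue number of this cover. Take a triangulation whose simplices have diameter less than $\varepsilon_M$, and let $p$ be the number of top-dimensional simplices.

Given $H$ and $\delta>0$, choose smooth functions $s_\pm(t)$, within $\delta$ of $\max_ZH_t$ and $\min_ZH_t$ respectively, with $s_-(t)<H_t<s_+(t)$ on $Z$. By compactness there is $F=F_1+\dots+F_p$, where $F_i\ge0$ is supported in the $i$-th open top-dimensional simplex, such that
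$$s_-(t)-F\le H_t\le s_+(t)+F. \tag{4}$$
The $F_i$ have disjoint supports, so $\pm F=(\pm F_1)\#\cdots\#(\pm F_p)$. Theorem 1.1 gives $|c_k(x,\pm F)-c_k(x,0)|\le pk\hbar$. Monotonicity and the shift property now give (3) with $C=p\hbar$, on letting $\delta\to0$.

In the toric case, (4) holds with $F=T|\mu-I_0|^2$ for $T$ large. Proposition 2.1(2) gives $c_k(1,F)\le n\kappa k$. Since $(-F)\#F=0$, subadditivity gives
$$c_k(x,F)\le c_k(x,0)+n\kappa k,\qquad c_k(x,-F)\ge c_k(x,0)-n\kappa k.$$
We conclude as before. $\square$

### 2.3. Valuations of idempotents

*We prove Theorem 1.4 using only the quantum product.*

Let $J$ and $\rho$ be as in the definition of admissibility, and use the product almost complex structure on $Y$. Choose a homogeneous basis $x_i$ of $H_{orb}(Y;\mathbb K)$, graded with the age shift. Let $x^i$ be the dual basis for the orbifold Poincaré pairing, so that $\deg x_i+\deg x^i=2nk$.

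The coefficient of $x_l$ in $x_i*x_j$ is a sum of $\mathbb K$-multiples of terms
$$T^{\omega(A)}\,\mathfrak v_{g_1}\cdots\mathfrak v_{g_N}.$$
Each term comes from a genus zero orbifold stable map, and hence from a closed $J$-holomorphic curve in $M$ of class $A$. Admissibility gives $\omega(A)\ge a\,c_1(A)$. The dimension formula [MSS1, §2.3] shows that the term can occur only if
$$\deg x_i+\deg x_j-\deg x_l=2c_1(A)+\sum_{\nu=1}^N\big(2-n\ell(g_\nu)\big)\le2c_1(A).$$
So the coefficient has valuation at least $\frac a2(\deg x_i+\deg x_j-\deg x_l)$. Consequently the function
$$\mathrm{val}_a\Big(\sum_i\lambda_ix_i\Big)=\min_i\Big(\mathrm{val}(\lambda_i)+\frac a2\deg x_i\Big)$$
satisfies $\mathrm{val}_a(x*y)\ge\mathrm{val}_a(x)+\mathrm{val}_a(y)$.

Define a linear map $\theta:QH_{orb}\to\Lambda$ by $e*y=\theta(y)e$. The last inequality gives $\mathrm{val}\,\theta(y)\ge\mathrm{val}_a(y)$. The Frobenius property gives
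$$\langle e,y\rangle=\langle e*y,1\rangle=\theta(y)\langle e,1\rangle.$$
Expanding $e=\sum_i\pm\langle e,x^i\rangle x_i$ and applying $\theta$, we obtain
$$1=\theta(e)=\langle e,1\rangle\sum_i\pm\,\theta(x^i)\,\theta(x_i).$$
Every summand on the right has valuation at least $\frac a2\cdot2nk$. Hence
$$\mathrm{val}(e)\le\mathrm{val}\langle e,1\rangle\le-ank.\qquad\square$$

### 2.4. Links with small components

*We prove Corollary 1.5 and compare with the links known on the sphere.*

Suppose that a component $L_1$ of an essential link lies in the interior of a Hamiltonian image of $B(\hbar)$. Take $H\ge0$ supported there and equal to a constant $S$ on $L_1$. Then
$$S-C'\le c_k(x,H)\le c_k(x,0)+k\hbar,$$
which is false for large $S$. In particular, every component has diameter at least $\varepsilon_M$. This proves (1).

For (2), suppose that $L_1$ is disjoint from $\psi(Z)$, where $Z$ is the monotone fibre and $\psi$ is Hamiltonian. Take $H\ge0$ equal to $S$ on $L_1$ and to zero on $\psi(Z)$. Invariance and (3) bound $c_k(x,H)$ independently of $S$, and we reach the same contradiction.

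For (3), [MSS2, §3.2] associates to a non-degenerate critical point a rank one idempotent $e$ with $\mathrm{val}(e)\ge-\mathrm{val}(\det\mathrm{Hess})$. Now apply Theorem 1.4. $\square$

**Remark 2.2.** The links on $S^2$ in [MSS2, §2.6] cut out two discs of area $B$ and $k-1$ annuli of area $A$. The corresponding bulk has valuation $(B-A)/2$. For small $B$, Theorem 1.1 says that the homogenised invariants vanish on Hamiltonians supported in a disc of area $B-A$. On the other hand, the link has a component bounding a disc of area $B$. Since $A\to0$ as $k\to\infty$ with $B$ fixed, the threshold $r/2$ in Theorem 1.1 is optimal.

## 3. Orbifold Floer curves

### 3.1. Recap of the theory

*We describe the curves which define the PSS map, and state the property of the construction that we use.*

Fix a compatible almost complex structure $J$ on $M$ and use the product structure on $Y$. Let $H$ be a one-periodic Hamiltonian whose $d$-periodic orbits are non-degenerate for all $d\le k$. The induced Hamiltonian on $Y$ is then non-degenerate. Its orbits are collections $\gamma=(\gamma_1,\dots,\gamma_m)$ of periodic orbits of $H$, possibly multiply covered, whose integer periods sum to $k$. In particular $m\le k$.

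We orient a cap $u$ of an orbit $\gamma_i$ so that its boundary is $\gamma_i$, and put
$$\mathcal A(\gamma_i,u)=\int_{\gamma_i}H\,dt-\int u^*\omega.$$
With these signs, spectral invariants increase with $H$. Caps are parametrised in the opposite direction in [MSS1].

Use coordinates $e^{2\pi(s+it)}$ on $\mathbb C\setminus\{0\}$. Let $\beta(s)$ be non-decreasing, equal to $0$ for $s\ll0$ and to $1$ for $s\gg0$. Under the tautological correspondence [MSS2, §1.3], a *PSS curve* in $Y$ gives the following data:

- $N\ge0$ bulk points in $\mathbb C$, labelled by non-trivial conjugacy classes $g_1,\dots,g_N$;
- a $k$-fold branched cover $\Sigma\to\mathbb C$, with monodromy $g_\nu$ at the $\nu$-th bulk point, monodromy $g_0$ (possibly trivial) at the origin, and no other branching;
- a map $v:\Sigma\to M$, asymptotic to a collection $\gamma$ as above, which solves
$$\partial_sv+J\big(\partial_tv-\beta X_H\big)=0. \tag{5}$$

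A *broken* PSS curve has in addition finitely many further levels. These are branched covers of $\mathbb R\times S^1$ on which (5) holds with $\beta=1$, with matching asymptotics. It may also have closed $J$-holomorphic components.

Let $E(v)$ be the sum over all levels of $\int|\partial_sv|^2\,ds\,dt$, and put
$$\mathcal A(v)=\sum_i\int_{\gamma_i}H\,dt-\int v^*\omega.$$
The standard energy identity gives
$$\mathcal A(v)\le k\max H-E(v). \tag{6}$$

In [MSS1], $c_k(x,H)$ is the infimum, over Floer cycles representing the PSS image of $x$, of the largest action of a term. The PSS map is $\Lambda$-linear, and its coefficients are virtual counts of PSS curves. A moduli space contributes only if it is non-empty and has virtual dimension zero. This gives the following property, which is all that we use about the virtual counts.

> **(P)** For $x\in H_{orb}(Y;\mathbb K)$, the PSS image of $x$ is represented by a cycle each of whose terms has action at most $\mathcal A(v)-\sum_{\nu=1}^N\mathrm{val}(\mathfrak v_{g_\nu})$, for some possibly broken PSS curve $v$. The moduli space containing $v$ has non-negative virtual dimension before the incidence condition for $x$ is imposed at the origin.

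### 3.2. An inequality between action and index

*Non-negativity of the virtual dimension bounds the action, uniformly in the number of bulk points.*

Write $\mathrm{CZ}$ for the Conley–Zehnder index and $\Delta$ for the mean index. We normalise them so that the path $e^{2\pi i\vartheta t}$, $t\in[0,1]$, in $\mathrm{Sp}(2)$ has $\Delta=2\vartheta$. We use three standard facts [SZ]:

- $|\mathrm{CZ}-\Delta|\le n$;
- $\Delta$ depends continuously on the path;
- $\Delta$ is constant along a homotopy of paths whose endpoints have constant spectrum.

For a capped orbit and $a>0$, put
$$\mathcal A_a=\mathcal A+\frac a2\Delta.$$

Suppose that the orbits $\gamma_i$ have caps $u_i$. Let $A\in H_2(M;\mathbb Z)$ be the class obtained by gluing the reversed caps to $v$.

**Lemma 3.1.** *If $\mathfrak b$ satisfies $(\star_a)$, then every curve $v$ as in (P) satisfies*
$$\mathcal A(v)-\sum_{\nu=1}^N\mathrm{val}(\mathfrak v_{g_\nu})\ \le\ \sum_{i=1}^m\mathcal A_a(\gamma_i,u_i)+ank-\big(\omega(A)-a\,c_1(A)\big).$$

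**Proof.** The virtual dimension depends only on the asymptotics, the class $A$ and the labels, so we may compute it for a smooth domain. Sections of the orbifold pull-back of $TY$ are the same as sections of $v^*TM$ over $\Sigma$. By the Riemann–Roch formula for punctured surfaces [Sc], the linearised operator therefore has index
$$n\chi(\Sigma)+2c_1(A)+\sum_i\mathrm{CZ}(\gamma_i,u_i).$$
By Riemann–Hurwitz, $\chi(\Sigma)=k-\sum_{\nu=0}^N\ell(g_\nu)$. The positions of the bulk points add $2N$ to the dimension. (For closed curves, the same computation gives the formula of [MSS1, §2.3].)

Dropping the term $-n\ell(g_0)$ and using $m\le k$, we obtain from (P)
$$0\le nk+2c_1(A)+\sum_i\big(\Delta(\gamma_i,u_i)+n\big)+\sum_{\nu=1}^N\big(2-n\ell(g_\nu)\big),$$
and hence
$$0\le2nk+2c_1(A)+\sum_i\Delta(\gamma_i,u_i)+\sum_{\nu=1}^N\big(2-n\ell(g_\nu)\big).$$
Multiply by $a/2$, apply $(\star_a)$, and add the identity $\mathcal A(v)=\sum_i\mathcal A(\gamma_i,u_i)-\omega(A)$. $\square$

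### 3.3. Convex functions of a moment map

*We compute $\mathcal A_a$ for the Hamiltonians of Proposition 2.1, and prove its toric part.*

**Lemma 3.2.**

1. *Let $F=f\circ\tau$ be as in Proposition 2.1(1), and let $a=r/n$. Give non-constant periodic orbits caps in $B(r)$, and give constant orbits constant caps. Then every periodic orbit of integer period has $\mathcal A_a\le0$.*
2. *Let $F=Q\circ\mu$ be as in Proposition 2.1(2). Then every capped $d$-periodic orbit has $\mathcal A_\kappa\le d\,Q(I_0)$.*

**Proof.** We first consider any Hamiltonian torus action with moment map $\mu$, and $F=Q\circ\mu$. Let $\gamma$ be a $d$-periodic orbit through a point $y$. Put $I=\mu(y)$, $\xi=dQ_I$ and $F_0=\langle\xi,\mu\rangle$. Then $\gamma$ is also an orbit of $F_0$.

Differentiating $\varphi_F^t(y')=\exp(t\,dQ_{\mu(y')})\cdot y'$ at $y'=y$ gives
$$D\varphi_F^t=D\varphi_{F_0}^t\circ(\mathrm{Id}+tS).$$
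Here $S$ factors through $d\mu$ and takes values in the tangent space of the torus orbit. Hence $S^2=0$, and $S$ commutes with $D\varphi^d_{F_0}$. Scaling $S$ to zero does not change the spectrum of the endpoint. So $\gamma$ has the same mean index for $F$ as for $F_0$.

(1) Apply this to the diagonal circle action on the ball. A $d$-periodic orbit on the level $\tau$ has
$$\Delta=2nd\,f'(\tau),\qquad\mathcal A=d\big(f(\tau)-\tau f'(\tau)\big).$$
By convexity,
$$\mathcal A_{r/n}=d\big(f(\tau)+(r-\tau)f'(\tau)\big)\le d\,f(r)=0.$$
Orbits outside $B(r)$ have $\mathcal A=\Delta=0$.

(2) Since $[\omega]=\kappa c_1$, the quantity $\mathcal A_\kappa$ does not depend on the cap. The component through $y$ of the fixed locus of $\exp(d\xi)$ is a closed torus-invariant symplectic submanifold. It therefore contains a torus fixed point $y_0$. Moving $y$ to $y_0$ within this component, and transporting the cap, changes neither the action nor the mean index for $F_0$.

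Let $w_1,\dots,w_n$ be the weights at $y_0$. Monotonicity of $M$ gives $\mu(y_0)+\kappa\sum_jw_j=I_0$. The value of $\mathcal A_\kappa$ for $F_0$ is thus
$$d\langle\xi,\mu(y_0)\rangle+d\kappa\sum_j\langle\xi,w_j\rangle=d\langle\xi,I_0\rangle.$$
For $F$ it is $d\big(Q(I)+\langle\xi,I_0-I\rangle\big)$, which is at most $d\,Q(I_0)$ by convexity. $\square$

**Proof of Proposition 2.1(2).** By $\Lambda$-linearity of the PSS map we may assume $x\in H_{orb}(Y;\mathbb K)$. Choose Hamiltonians $H_j\to Q\circ\mu$ in $C^\infty$ whose orbits of period at most $k$ are non-degenerate. All orbits admit caps, since $M$ is simply connected.

Any sequence of $d$-periodic orbits of the $H_j$ has a subsequence converging to a $d$-periodic orbit of $Q\circ\mu$. By Lemma 3.2 and continuity, the $d$-periodic orbits of $H_j$ therefore satisfy $\mathcal A_\kappa\le d\,Q(I_0)+o(1)$, uniformly for $d\le k$.

Apply Lemma 3.1 with $a=\kappa$. Its last term vanishes, so (P) gives
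$$c_k(x,H_j)\le k\,Q(I_0)+n\kappa k+o(1).$$
Let $j\to\infty$. $\square$

### 3.4. Chern number costs area

*For Hamiltonians concentrated in a ball, we control the last term of Lemma 3.1 on an arbitrary manifold.*

We make the following choices, none of which depends on $k$ or $\mathfrak b$.

- Choose $J$ to be standard on $B(R)$, and use the metric $\omega(\cdot,J\cdot)$.
- Choose a closed form $\rho$ which represents $c_1(M)$ and vanishes on $B(R)$. This is possible because the ball has a contractible neighbourhood.
- Choose $a_0>0$ with $a_0|\rho(\xi,\xi')|\le\frac12|\xi||\xi'|$ for all tangent vectors $\xi,\xi'$.
- Choose a Morse function $h$ on $M$ with $h=\tau$ on $B(R)$.
- Choose a smooth non-decreasing function $\sigma$ on $[0,R]$, with $\sigma=0$ on $[0,R/2]$ and $\sigma(\tau)=\tau$ on $[3R/4,R]$.

We set
$$\hbar=\min(R/5,\ na_0).$$

On the punctured ball write $\omega=d(\tau\alpha)$, where $\alpha$ is the standard connection form of the Hopf fibration, of period one. Define a closed form $\omega'$ and a smooth function $G$ on $M$ by
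$$\omega'=d\big(\sigma(\tau)\alpha\big),\quad G=\sigma(\tau)\quad\text{on }B(R);\qquad\omega'=\omega,\quad G=h\quad\text{outside }B(R).$$
Then $[\omega']=[\omega]$, and both $\omega'$ and $G$ vanish on $B(R/2)$. Moreover $\omega'(X_h,\cdot)=-dG$. On the ball, $\omega'=\sigma'\,d\tau\wedge\alpha+\sigma\,d\alpha$ is non-negative on complex lines.

Now fix $k$. In this subsection $H$ is a Hamiltonian which equals $\varepsilon h$ outside $B(R/4)$, for small $\varepsilon>0$. The constants $C$ may depend on $k$ and on the choices above. They do not depend on $\varepsilon$ or on the values of $H$ in $B(R/4)$.

For small $\varepsilon$, each orbit of period at most $k$ either lies in $B(R/4)$ or is a non-degenerate constant orbit at a critical point of $h$. We cap orbits of the first kind inside $B(R/4)$, and give those of the second kind constant caps.

**Lemma 3.3.** *For all small $\varepsilon$, all $b\in[0,1]$, and every loop $\lambda:\mathbb R/d\mathbb Z\to M$ with $d\le k$,*
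$$\Big|\int_\lambda dG\circ J\Big|\le C\int_0^d|\dot\lambda-bX_H|^2\,dt.$$

**Proof.** Put $\zeta=\dot\lambda-bX_H$ and $E_\lambda=\int|\zeta|^2\,dt$. We may assume that $\lambda$ leaves $B(R/2)$, since otherwise the left side is zero. The part of $\lambda$ outside $B(R/4)$ has length at most $\sqrt{kE_\lambda}+C\varepsilon$.

Choose $\delta>0$ smaller than the distance from $B(R/4)$ to the complement of $B(R/2)$. Choose it also so small that every set of diameter at most $\delta$ lies in one of finitely many fixed convex coordinate charts. Choose $E_0>0$ such that $\sqrt{kE_0}+C\varepsilon<\delta$ for all small $\varepsilon$.

If $E_\lambda\ge E_0$, the left side is at most $C(\sqrt{kE_\lambda}+\varepsilon)\le CE_\lambda$.

If $E_\lambda<E_0$, the loop avoids $B(R/4)$ and lies in a chart. There
$$\dot\lambda=\zeta+b\varepsilon X_h(\lambda).$$
The left side has mean zero, so it equals the $L^2$-projection of the right side to functions of mean zero. This projection kills the constant $b\varepsilon X_h(\lambda(0))$. Hence
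$$\|\dot\lambda\|_{L^2}\le\|\zeta\|_{L^2}+\varepsilon\|X_h(\lambda)-X_h(\lambda(0))\|_{L^2}\le\|\zeta\|_{L^2}+C\varepsilon\|\dot\lambda\|_{L^2}.$$
For small $\varepsilon$ this gives $\mathrm{length}(\lambda)^2\le CE_\lambda$. Finally, a constant one-form in the chart integrates to zero around $\lambda$. Subtracting the value of $dG\circ J$ at $\lambda(0)$ therefore bounds the left side by $C\,\mathrm{length}(\lambda)^2$. $\square$

**Lemma 3.4.** *For $0<a\le a_0$ and all small $\varepsilon$, every possibly broken PSS curve $v$ for $H$ satisfies*
$$\omega(A)-a\,c_1(A)\ge-C\varepsilon\,\big(1+E(v)\big).$$

**Proof.** Let $\eta=\omega'-a\rho$. This form represents $[\omega]-ac_1$ and integrates to zero over the caps. So the left side equals $\int v^*\eta$.

We have $\eta(\xi,J\xi)\ge0$ everywhere, and $\eta(\xi,J\xi)\ge\frac12|\xi|^2$ outside $B(R)$. In particular, the closed $J$-holomorphic components contribute non-negatively.

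On the levels, (5) gives $\partial_tv=J\partial_sv+\beta X_H$. Since $X_H=\varepsilon X_h$ on the support of $\eta$,
$$\eta(\partial_sv,\partial_tv)=\eta(\partial_sv,J\partial_sv)+\varepsilon\beta\,dG(\partial_sv)-a\varepsilon\beta\,\rho(\partial_sv,X_h).$$
The last term vanishes where $v\in B(R)$. Elsewhere its absolute value is at most
$$\tfrac12\varepsilon\beta\,|\partial_sv|\,|\nabla h|\le\tfrac12|\partial_sv|^2+\tfrac18\varepsilon^2\beta|\nabla h|^2.$$

On each level let $\Sigma_s$ be the preimage of the circle $\{s\}\times S^1$. For all but finitely many $s$, it is a union of loops of total period $k$. Put
$$\Phi(s)=\int_{\Sigma_s}G(v)\,dt,\qquad W=\int_{v^{-1}(M\setminus B(R))}\beta\,|\nabla h|^2\,ds\,dt,$$
where $W$ is summed over all levels. The function $\Phi$ is locally absolutely continuous and takes values in $[k\min G,\,k\max G]$. Its limits at the ends of consecutive levels agree. The estimates above give
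$$\int v^*\eta\ \ge\ \varepsilon\int\beta\,\Phi'\,ds-\frac{\varepsilon^2}8W, \tag{7}$$
where the first integral on the right is also summed over all levels. Since $\beta$ is monotone, integration by parts bounds its absolute value by $k\,\mathrm{osc}\,G$, where $\mathrm{osc}\,G=\max G-\min G$.

It remains to bound $W$. On the support of $dG$, equation (5) reads $\partial_sv=-J\partial_tv-\varepsilon\beta\nabla h$. Therefore
$$\Phi'(s)=-\int_{\Sigma_s}v^*(dG\circ J)-\varepsilon\beta\int_{\Sigma_s}\langle\nabla G,\nabla h\rangle\,dt.$$
The function $\langle\nabla G,\nabla h\rangle$ is non-negative, and it equals $|\nabla h|^2$ outside $B(R)$. Apply Lemma 3.3, with $b=\beta(s)$, to each loop of $\Sigma_s$. Since $|\partial_tv-\beta X_H|=|\partial_sv|$, this gives
$$\Big|\int_{\Sigma_s}v^*(dG\circ J)\Big|\le C\int_{\Sigma_s}|\partial_sv|^2\,dt.$$
Integrating in $s$ and summing over the levels, we find
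$$\varepsilon W\le k\,\mathrm{osc}\,G+C\,E(v).$$
Substituting this into (7) proves the lemma. $\square$

### 3.5. Proof of the estimate for balls

*We combine the preceding lemmas.*

**Proof of Proposition 2.1(1).** Fix $k$, $\mathfrak b$, $r\le\hbar$ and $F=f\circ\tau$, and put $a=r/n\le a_0$. As before, we may assume $x\in H_{orb}(Y;\mathbb K)$.

Choose $\varepsilon_j\to0$. For large $j$, all degenerate orbits of $F+\varepsilon_jh$ of period at most $k$ lie in $B(r)$, and $r<R/4$. We can therefore choose time-periodic functions $P_j\to0$ in $C^\infty$, supported in the interior of $B(R/4)$, such that all orbits of period at most $k$ of
$$H_j=F+\varepsilon_jh+P_j$$
are non-degenerate.

Cap these orbits as in Section 3.4. Every sequence of them has a subsequence converging to an orbit of $F$, and the actions and mean indices converge. By Lemma 3.2(1), there are $\delta_j\to0$, with $\delta_j\geq0$, such that every orbit of $H_j$ of period at most $k$ has $\mathcal A_a\le\delta_j$.

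Consider a term of the cycle in (P) for $H_j$, and let $v$ be the corresponding curve. If $\mathcal A(v)<0$, the term has negative action. Otherwise (6) gives $E(v)\le k\max H_j$, which is bounded independently of $j$ and $v$. Lemmas 3.1 and 3.4 then bound the action of the term by
$$k\delta_j+ank+C\varepsilon_j\big(1+k\max H_j\big).$$
Since $an=r$, it follows that $c_k(x,H_j)\le kr+o(1)$. Letting $j\to\infty$ gives $c_k(x,F)\le kr$.

The constant $C$ depends on $k$, but it disappears in the limit. The constant $\hbar$ was chosen before $k$ and $\mathfrak b$. $\square$

## References

- [Ab] L. Abrams, *The quantum Euler class and the quantum cohomology of the Grassmannians*, Israel J. Math. 117 (2000).
- [BSV] M. S. Borman, N. Sheridan, U. Varolgunes, *Quantum cohomology as a deformation of symplectic cohomology*, J. Fixed Point Theory Appl. 24 (2022).
- [CGHMSS] D. Cristofaro-Gardiner, V. Humilière, C. Y. Mak, S. Seyfaddini, I. Smith, *Quantitative Heegaard Floer cohomology and the Calabi invariant*, Forum Math. Pi 10 (2022), e27.
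- [CPZ] D. Cristofaro-Gardiner, R. Prasad, B. Zhang, *Periodic Floer homology and the smooth closing lemma for area-preserving surface diffeomorphisms*, arXiv:2110.02925.
- [EH] O. Edtmair, M. Hutchings, *PFH spectral invariants and $C^\infty$ closing lemmas*, arXiv:2110.02463.
- [EP] M. Entov, L. Polterovich, *Rigid subsets of symplectic manifolds*, Compos. Math. 145 (2009), 773–826.
- [GG] V. Ginzburg, B. Gürel, *Action and index spectra and periodic orbits in Hamiltonian dynamics*, Geom. Topol. 13 (2009).
- [Hu] M. Hutchings, *Elementary spectral invariants and three-dimensional Reeb dynamics*, arXiv:2605.12958.
- [Is] S. Ishikawa, *Spectral invariants of distance functions*, J. Topol. Anal. 8 (2016).
- [MS] C. Y. Mak, I. Smith, *Non-displaceable Lagrangian links in four-manifolds*, Geom. Funct. Anal. 31 (2021), 438–481.
- [MSS1] C. Y. Mak, S. Seyfaddini, I. Smith, *Orbifold Hamiltonian Floer theory for global quotients*, arXiv:2502.11290.
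- [MSS2] C. Y. Mak, S. Seyfaddini, I. Smith, *Orbifold Floer spectral invariants, symmetric product links and Weyl laws*, arXiv preprint, December 2025.
- [PS] L. Polterovich, E. Shelukhin, *Lagrangian configurations and Hamiltonian maps*, Compos. Math. 159 (2023), 2483–2520.
- [Sc] M. Schwarz, *Cohomology operations from $S^1$-cobordisms in Floer homology*, thesis, ETH Zürich, 1995.
- [SZ] D. Salamon, E. Zehnder, *Morse theory for periodic solutions of Hamiltonian systems and the Maslov index*, Comm. Pure Appl. Math. 45 (1992).
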